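# Entanglement between distant regions in de Sitter spacetime: exact decay rate and a threshold at the conformal mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribes-Metidieri, Agullo and Bonga found that de Sitter curvature lowers the entanglement between two fixed super-Hubble modes of a light scalar field. We determine the long-distance entanglement of *all* modes in two regions of any size, for light and heavy fields. In the Bunch–Davies vacuum, the logarithmic negativity between two balls of radius $R$ at distance $d\gg R,H^{-1}$ is $\exp[-(\beta+o(1))\,d/2R]$. The constant $\beta$ is fixed by an explicit integral operator and depends on $m/H$ but not on $RH$. It exceeds its value for a massless field in Minkowski spacetime when $m^2<2H^2$, and lies below that value when $m^2>2H^2$. As $m/H\to0$ it tends to $\pi j_{1,1}$, where $j_{1,1}$ is the first positive zero of $J_1$. Light fields therefore carry exponentially less long-distance entanglement than the flat massless vacuum, and heavy fields exponentially more.

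## I. Introduction

Inflation produces correlations that hardly decay with distance. How much entanglement accompanies them is a separate question, because the state of two bounded regions is mixed.

Ribes-Metidieri, Agullo and Bonga [1] studied this question for compactly supported modes, building on Refs. [2]. For a field with $m\ll H$ and one mode in each of two super-Hubble regions, they found that raising $H$ strengthens the correlations and weakens the entanglement. They extended this to smaller regions for a restricted family of modes. The modes are held fixed in this comparison, so curvature might only be moving the entanglement to other modes of the same regions. To decide whether the regions themselves are less entangled, one must optimize over all their modes.

Other work in de Sitter spacetime concerns particular pairs of modes [3], particle detectors [4], or the open charts [5]. More is known about whole regions in flat spacetime. They are entangled at every distance [6], and lattice studies indicate that their negativity decays exponentially [7,8]. For two balls and a massless field, Klco and Savage estimated the decay constant as $7.6(1)$ [8]. In $1+1$ dimensions, exact solutions by Arias, Huerta, Rotaru and Tonni [9] and by Pye, Hingane and Jonsson [10] give the constant $\pi j_{0,1}$. Perche and Ribes-Metidieri [11] have approximated the most entangled modes of two balls numerically. We know of no corresponding decay law in de Sitter spacetime.

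This article derives that law. For two balls of physical radius $R$ whose centers are a distance $d$ apart, we prove that

$$
\mathrm{LN}=\exp\Big[-\big(\beta+o(1)\big)\frac{d}{2R}\Big]\qquad (d/R\to\infty,\quad Hd\to\infty),\tag{1}
$$

at fixed $m/H$ and with no condition on $RH$. The constant $\beta$ behaves as follows.

| Mass | Decay constant $\beta$ |
|---|---|
| $m/H\to0$ | tends to $\pi j_{1,1}\approx12.04$ |
| $0<m^2<2H^2$ | strictly above $\pi j_{0,1}$ |
| $m^2=2H^2$, or massless in Minkowski | $\pi j_{0,1}\approx7.555$ |
| $m^2>2H^2$ | strictly below $\pi j_{0,1}$ |
| $m/H\to\infty$ | of order $(m/H)^{1/2}e^{-\pi m/3H}$ |

The result is asymptotic in the separation, and it does not decide the conjecture of Ref. [1] on monotonicity for each fixed pair of modes. We also leave out the two values $m^2/H^2=5/4$ and $9/4$, where the mode functions contain logarithms.

Section II reduces the problem to the norm of a bilinear form. Section III proves Eq. (1), Sec. IV establishes the table, and Sec. V discusses the consequences. The appendices supply three technical steps. We set $\hbar=c=1$, use natural logarithms, and write $\tilde f(\vec k)=\int d^3x\,f e^{i\vec k\cdot\vec x}$. Spherical harmonics are real, and $\psi=\Gamma'/\Gamma$. Standard properties of special functions are taken from Ref. [12].

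## II. General framework and tools

### A. Local modes in the cosmological patch

Let $t=-\eta>0$, with $\eta$ the conformal time. We work on the slice $t_0=1/H$, where the scale factor is one. The Bunch–Davies modes of a minimally coupled field of mass $m>0$ are $(2\pi)^{-3/2}u\,e^{i\vec k\cdot\vec x}$, with

$$
u(k,t)=\frac{Ht^{3/2}}{\sqrt\pi}K_\nu(-ikt),\qquad \nu=\sqrt{\tfrac94-\tfrac{m^2}{H^2}},\qquad \Delta_\pm=\tfrac32\pm\nu .
$$

The index $\nu$ is real or imaginary, and $\nu\ne0,1$ throughout. Then $u=k^{-\nu}u_-+k^\nu u_+$, where $u_\pm$ are even entire functions of $k$ of exponential type $t$. Their Wronskian in $t$ is nonzero and independent of $k$.

To complex test functions $\gamma=(g,f)$ we assign the operator $\hat O_\gamma=\hat\Phi(f)-\hat\Pi(g)$ and the wave function

$$
F_\gamma(\vec k)=(2\pi)^{-3/2}\big[u\,\tilde f+(\partial_tu)\,\tilde g\big]_{t=t_0}.\tag{2}
$$

Write $\vec k=k\hat n$, continue in $k$ at fixed $\hat n$, and set $F^\sharp(k,\hat n)=F(e^{i\pi}k,\hat n)$. Since $\overline{u(k)}=u(e^{i\pi}k)$ for $k>0$,

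$$
\langle \hat O_\gamma\hat O_{\gamma'}\rangle=\int d^3k\,F_\gamma F^\sharp_{\gamma'},\qquad
\langle \hat O_\gamma\hat O_\gamma^\dagger\rangle=\|F_\gamma\|^2,\qquad
\langle \hat O_\gamma^\dagger\hat O_\gamma\rangle=\|F^\sharp_\gamma\|^2,
$$

with norms in $L^2(\mathbb R^3)$.

Let $\mathcal L_R$ be the space of wave functions with $f,g\in C_c^\infty(|\vec x|<R)$. Every $F\in\mathcal L_R$ has the form

$$
F=k^{-\nu}E_-(\vec k)+k^\nu E_+(\vec k),\tag{3}
$$

with $E_\pm$ entire. By the Paley–Wiener theorem, $E_\pm$ are Fourier transforms of smooth functions supported in $|\vec x|\le R+t_0$. Equation (3) implies

$$
F(e^{i\pi}k,\hat n)+F(e^{-i\pi}k,\hat n)=2\cos(\pi\nu)\,F(k,-\hat n).\tag{4}
$$

We also use the bound

$$
|K_\nu(z)|\le C|e^{-z}|\,(1+|z|^{-\mathrm{Re}\,\nu}),\qquad |\arg z|\le 3\pi/2 .\tag{5}
$$

With its analogue for $K_\nu'$, it gives $e^{-ikt_0}F=O(|k|^{-N}e^{R|\mathrm{Im}\,k|})$ at infinity, for every $N$ and $|\arg k|\le\pi$.

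### B. Entanglement between regions

Choose units with $d=1$. The balls $A$ and $B$ are centered at the origin and at a unit vector $\vec e$. As in Ref. [1], a subsystem is a finite-dimensional symplectic space of real test functions supported in one ball. The logarithmic negativity of two subsystems is $\sum_j\max(0,-\log\tilde\nu_j)$. Here $\tilde\nu_j$ are the symplectic eigenvalues of the covariance matrix after the sign of the symplectic form of $B$ is reversed [13].

We define $\mathrm{LN}$ as the supremum of this quantity over all subsystems of the two balls, with any number of modes. We define $\mathrm{LN}_1\le\mathrm{LN}$ as the supremum over one mode in each ball.

For $F,G\in\mathcal L_R$ and $0<\tau<1$, put

$$
N_\tau(F)=\|F\|^2+\tau\|F^\sharp\|^2,\qquad \mathcal B(F,G)=\int d^3k\,F\,G^\sharp e^{-i\vec k\cdot\vec e},
$$

$$
Q_\tau=N_\tau(F)+N_\tau(G)+2(1+\tau)\,\mathrm{Re}\,\mathcal B(F,G).
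$$

Let $\mathcal C_\tau$ be the supremum of $|\mathcal B(F,G)|$ over $N_\tau(F),N_\tau(G)\le1$. Then $Q_\tau\ge0$ for all $F,G$ exactly when $(1+\tau)\mathcal C_\tau\le1$. The next statement rewrites Simon's criterion [13] as a comparison of correlations with local noise, in the spirit of entanglement harvesting [14].

**Proposition 1.** (i) For two subsystems, let $n(\tau)$ be the number of negative directions of $Q_\tau$ on their complexifications. Their logarithmic negativity equals $\int_0^1 2n(\tau)(1-\tau^2)^{-1}d\tau$.

(ii) If $(1+\tau)\mathcal C_\tau>1$, then $\mathrm{LN}_1\ge2\tau$.

*Proof.* (i) Let $\hat O_A$ have wave function $F$, and let $\hat O_B$ be the translate to $B$ of the operator with wave function $G$. Then $\mathcal B=\langle\hat O_A\hat O_B\rangle$. With $\hat O=\hat O_A+\hat O_B^\dagger$ and $\lambda=(1-\tau)/(1+\tau)$,

$$
(1+\lambda)Q_\tau=\langle\{\hat O,\hat O^\dagger\}\rangle+\lambda\big([\hat O_A,\hat O_A^\dagger]-[\hat O_B^\dagger,\hat O_B]\big).
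$$

This is a Hermitian form in $\hat O$. In a Williamson basis for the reversed symplectic form, its eigenvalues are $\tilde\nu_j\pm\lambda$. So $n(\tau)$ counts the $\tilde\nu_j<\lambda$, and the formula follows.

(ii) Choose $F,G$ with $Q_\tau<0$. Since $\hat O_A$ and $\hat O_B$ commute, Cauchy–Schwarz bounds $|\mathcal B|$ by both $\|F\|\|G^\sharp\|$ and $\|F^\sharp\|\|G\|$. If $\|F\|=\|F^\sharp\|$, these bounds force $Q_\tau\ge0$. Hence $[\hat O_A,\hat O_A^\dagger]\neq0$, and likewise for $B$. Each operator thus defines a single mode, and the pair has $\tilde\nu_-<\lambda\le e^{-2\tau}$. ∎

## III. Entanglement at long distances

In our units the limit in Eq. (1) is $R,t_0\to0$. Fix $s>0$ and set

$$
\tau=e^{-2\pi s/R}.
$$

We shall compute the limit of $\mathcal C_\tau$. Constants may depend on $\nu$ and $s$, but not on $R$ or $t_0$.

### A. A uniform bound on local modes

**Proposition 2.** If $F\in\mathcal L_R$ and $N_\tau(F)\le1$, then for $0<|\arg k|<\pi$,

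$$
\|F(k,\cdot)\|_{L^2(S^2)}\le \frac{C\exp\big[\sqrt{8s}\,|\mathrm{Im}\sqrt k|+(R+t_0)|k|\big]}{|k|\,|\mathrm{Im}\,k|^{1/2}}.\tag{6}
$$

*Proof.* In the upper half-plane define

$$
\Theta(k)=\int_0^k\sqrt{R^2+2s/q}\;dq,\qquad \Omega=e^{i\Theta},
$$

and set $\Omega(k)=\overline{\Omega(\bar k)}$ in the lower one. On the real axis:

- $|\Omega|=1$ for $k>0$;
- $\Omega$ is real and at most one for $-2s/R^2<k<0$;
- $|\Omega|=e^{-\pi s/R}=\sqrt\tau$ for $k<-2s/R^2$.

Consider the $L^2(S^2)$-valued functions

$$
h_\pm(k)=\pm k\,e^{-ikt_0}\,\Omega(k)F(k,\cdot),\qquad \pm\mathrm{Im}\,k>0 .
$$

They decay rapidly, since $\Theta=Rk+O(\log|k|)$ at infinity. They are $O(|k|^{1-\mathrm{Re}\,\nu})$ at zero, with $\mathrm{Re}\,\nu<3/2$. So they belong to the Hardy spaces $H^2$ of the two half-planes.

By Eq. (4), the jump across the real axis obeys

$$
\|h_+(k)-h_-(k)\|\le C|k|\,\big(\|F(|k|,\cdot)\|+\sqrt\tau\,\|F^\sharp(|k|,\cdot)\|\big)
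$$

on each of the three intervals. The two Hardy spaces are orthogonal in $L^2(\mathbb R)$. Hence $\|h_+\|^2+\|h_-\|^2=\|h_+-h_-\|^2\le C$, and Cauchy's formula gives $\|h_\pm(k)\|\le C|\mathrm{Im}\,k|^{-1/2}$. Finally, $|\sqrt{R^2+z}-\sqrt z|\le R$ implies $|\Theta(k)-\sqrt{8sk}|\le R|k|$. ∎

Now insert Eq. (3) into $\mathcal B$, writing $E'_\pm$ for the components of $G$. The mixed terms are Fourier transforms of functions supported in $|\vec x|\le2(R+t_0)$, so they vanish at $\vec e$. Away from the origin,

$$
\int d^3k\,k^{\pm2\nu}e^{-i\vec k\cdot\vec x}=c_\pm|\vec x|^{-2\Delta_\pm},\qquad c_\pm=\frac{4^{\Delta_\pm}\pi^{3/2}\,\Gamma(\Delta_\pm)}{\Gamma(\mp\nu)} .
$$

Let $E^{(N)}_\pm$ be the homogeneous Taylor part of degree $N$. For small $R+t_0$, expanding these kernels about $\vec e$ gives

$$
\mathcal B(F,G)=\sum_\pm\sum_{N,N'}e^{\pm i\pi\nu}c_\pm\,E_\pm^{(N)}(i\nabla)\,E_\pm'^{(N')}(-i\nabla)\,|\vec x|^{-2\Delta_\pm}\Big|_{\vec x=\vec e}.\tag{7}
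$$

**Proposition 3.** For small $R+t_0$ and $N_\tau(F),N_\tau(G)\le1$, the $(N,N')$ term of Eq. (7) is bounded by $C\,2^{-N-N'}$.

*Proof.* For $0<\arg k<\pi$, the values $F(k,\hat n)$ and $F(e^{-i\pi}k,-\hat n)$ determine $k^{\pm\nu}E_\pm(k\hat n)$, because $\sin\pi\nu\ne0$. So these two functions also obey Eq. (6).

Fix $0<\kappa<1$ and suppose $R+t_0\le\kappa/e^2$. Apply Cauchy's formula on the circle $|k|=e^2N/\kappa$, or on $|k|=1$ if $N=0$. The singularity $|\mathrm{Im}\,k|^{-1/2}$ is integrable there, and we obtain

$$
\|E^{(N)}_\pm\|_{L^2(S^2)}\le C_\kappa\,\kappa^N/N! .\tag{8}
$$

The moduli of the coefficients of a homogeneous polynomial of degree $N$ sum to at most $C^{N+1}$ times this norm. Derivatives of order $n$ of $|\vec x|^{-2\Delta_\pm}$ at $\vec e$ are at most $C^{n+1}n!$. Since $(N+N')!\le2^{N+N'}N!\,N'!$, a small enough $\kappa$ proves the claim. ∎

### B. The limiting operator

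For $\ell=0,1,\dots$ define

$$
S^\pm_\ell(x)=2\pi\sum_{n\ge0}\frac{x^{\Delta_\pm+\ell+2n}}{n!\,\Gamma(n+1\pm\nu)\,\Gamma(n+\ell+\frac32)\,\Gamma(n+\ell+\Delta_\pm)},\tag{9}
$$

$$
w_\ell=\frac{S^-_\ell-S^+_\ell}{\sin\pi\nu},\qquad M_\ell=S^-_\ell+S^+_\ell+i\cot(\pi\nu)\,(S^-_\ell-S^+_\ell).
$$

Let $\mathsf M_\ell(X)$ be the operator with kernel $M_\ell(Xpq)$ on $L^2((0,1),dp/p)$. It is a norm-convergent sum of rank-one terms, since the kernel $(pq)^\lambda$ has norm $1/(2\,\mathrm{Re}\,\lambda)$. Appendix A shows that

$$
\Lambda(X)=\max_\ell\|\mathsf M_\ell(X)\|
$$

increases continuously and strictly from $0$ to $\infty$. We define

$$
\beta=4\pi\sqrt{X_*},\qquad\text{where }\Lambda(X_*)=1 .\tag{10}
$$

Appendix A also shows that the kernel

$$
\mathcal U(\vec k,\vec p)=(kp)^{-3/2}\sum_{\ell,m}w_\ell(kp/2)\,Y_{\ell m}(\hat k)Y_{\ell m}(\hat p)
$$

defines a unitary operator on $L^2(\mathbb R^3)$. Put $\mathcal E_s=\mathcal U L^2(|\vec p|<s)$, and define $\mathcal B$ on $\mathcal E_s$ by the series (7). The appendices prove three facts.

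- **(A)** If $F\in L^2$ has the form (3) with $E_\pm$ entire, and obeys Eq. (6) with $R=t_0=0$, then $F\in\mathcal E_s$.
- **(B)** For $F$ in a dense subspace of $\mathcal E_s$, there are $F_R\in\mathcal L_R$ with $\|F_R-F\|\to0$ and $\tau\|F_R^\sharp\|^2\to0$ as $R,t_0\to0$.
- **(C)** The norm of $\mathcal B$ on $\mathcal E_s\times\mathcal E_s$ is $\Lambda(s^2)$.

**Proposition 4.** As $R,t_0\to0$, $\mathcal C_\tau\to\Lambda(s^2)$.

*Proof.* Take $R_j,t_{0,j}\to0$ and wave functions $F_j,G_j$ with $N_\tau\le1$. By Eq. (8), their entire components converge locally uniformly along a subsequence. The limits $F,G$ have norm at most one by Fatou's lemma, and lie in $\mathcal E_s$ by (A). Proposition 3 and dominated convergence give $\mathcal B(F_j,G_j)\to\mathcal B(F,G)$. So (C) gives $\limsup\mathcal C_\tau\le\Lambda(s^2)$. The same argument, applied to the approximations in (B), gives $\liminf\mathcal C_\tau\ge\Lambda(s^2)$. ∎

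### C. General result

**Proposition 5 (Decay law).** Fix $m/H>0$ with $\nu\neq0,1$. If $d/R\to\infty$ and $Hd\to\infty$ in any manner, then

$$
-\frac{2R}{d}\log\mathrm{LN}\to\beta,\qquad -\frac{2R}{d}\log\mathrm{LN}_1\to\beta .
$$

*Proof.* If $s^2>X_*$, Propositions 1 and 4 give $\mathrm{LN}_1\ge2\tau$ for small $R+t_0$.

If $s^2<X_*$, they give $n(\tau')=0$ for all $\tau'\ge\tau$ and all subsystems. For $\tau'<\tau$, impose $E_\pm^{(N)}=0$ on $F$ for $N<N_0$. These are $O(N_0^3)$ linear conditions. Under them, Proposition 3 and $N_\tau\le(\tau/\tau')N_{\tau'}$ give

$$
|\mathcal B(F,G)|\le C\,2^{-N_0}\frac{\tau}{\tau'}\sqrt{N_{\tau'}(F)N_{\tau'}(G)} .
$$

Thus $Q_{\tau'}\ge0$ on this subspace once $N_0\ge C+\log_2(\tau/\tau')$. It follows that $n(\tau')\le C[1+\log(\tau/\tau')]^3$, however many modes are included. Integrating as in Proposition 1 gives $\mathrm{LN}\le C\tau$.

Since $\tau=\exp(-4\pi s\,d/2R)$, letting $s^2\to X_*$ from both sides completes the proof. ∎

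## IV. Dependence on the mass

Write $\hat\alpha(\lambda)=\int\alpha(p)\,p^{\lambda}\,dp/p$ for the Mellin transform, and put $y=4X$. We begin with two kernels whose thresholds can be found in closed form.

### A. Examples

For $\nu=1/2$, the duplication formula turns $\mathsf M_\ell$ into the positive operator $\mathsf T_\ell$ with kernel

$$
T_\ell(p,q)=\sum_{j>\ell}\frac{(y\,pq)^j}{(j-\ell-1)!\,(j+\ell)!}.
$$

These kernels decrease pointwise with $\ell$. Set $z=2\sqrt y$ and $\varphi_r(p)=(1-p)^{r/2}J_r(z\sqrt{1-p})$ for $r=0,2$. Sonine's integral and Taylor's formula give

$$
\hat\varphi_r(\lambda)=\Gamma(\lambda)\,y^{-\lambda/2}J_{\lambda+r}(z),\qquad \varphi_r(p)=\sum_{j\ge0}\frac{y^{j/2}p^j}{j!}J_{j-r}(z).\tag{11}
$$

**Example 1 (Conformal mass and Minkowski spacetime).** At $z=j_{0,1}$, Eq. (11) gives $\mathsf T_0\varphi_0=\varphi_0$. The kernel and the eigenfunction are positive, so Schur's test gives $\|\mathsf T_0\|=1$. Hence for $m^2=2H^2$,

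$$
X_*=X_0:=j_{0,1}^2/16=0.36144\ldots,\qquad\beta=\pi j_{0,1}.
$$

At this mass, Eq. (2) equals $(2\pi)^{-3/2}(2k)^{-1/2}(\tilde f+H\tilde g+ik\tilde g)$ up to a phase that cancels in all correlators. The local symplectic map $f\mapsto f+Hg$ therefore identifies the state with the massless Minkowski vacuum. So $\pi j_{0,1}$ is also the flat decay constant, in agreement with the lattice estimate [8].

**Example 2 (The kernel $T_1$).** Take $z=j_{1,1}$ and $\alpha=(\varphi_0+\varphi_2)/p$. Since $J_0+J_2=2J_1/z=0$, Eq. (11) gives

$$
\alpha=\sum_{j\ge2}\frac{y^{(j+1)/2}p^j}{(j+1)!}(J_{j-1}+J_{j+1}),\qquad
\hat\alpha(j)=(j-2)!\,y^{(1-j)/2}(J_{j-1}+J_{j+1}).
$$

Hence $\mathsf T_1\alpha=\alpha$. Also $J_{j-1}+J_{j+1}=2jJ_j(z)/z>0$ for $j\ge2$. Therefore $\|\mathsf T_1\|=1$ at $X_1:=j_{1,1}^2/16<1$. This kernel will govern the massless limit.

### B. General results

**Proposition 6 (Threshold at the conformal mass).** We have $\beta>\pi j_{0,1}$ for $0<m^2<2H^2$, and $\beta<\pi j_{0,1}$ for $m^2>2H^2$.

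*Proof.* We compare $\Lambda(X_0)$ with one. Throughout, $y=1.44579\ldots$, $\log y=0.3686\ldots$ and $\log X_0=-1.0176\ldots$.

**Case 1: $1/2<\nu<3/2$.** Put $\Delta=\Delta_-\in(0,1)$ and $e_\Delta=\sqrt{2\Delta}\,p^\Delta$, a unit vector. The first term of $S_0^-$ contributes to $\mathsf M_0$ the operator

$$
-e^{i\pi\Delta}\mu_\Delta|e_\Delta\rangle\langle e_\Delta|,\qquad
\mu_\Delta=\frac{\Gamma(\frac32-\Delta)\,X^\Delta}{\Gamma(\frac32)\,\Gamma(1+\Delta)}.\tag{12}
$$

We first bound the other terms by their values at $\Delta=1$. For any $\ell$, pair term $n+1$ of $S^-_\ell(x)$ with term $n$ of $S^+_\ell(x)$. Both are positive, so we may write them as $\mathcal Ge^{-D}$ and $\mathcal Ge^{D}$. With $\epsilon=\Delta-\frac12$, their joint contribution to $M_\ell$ has modulus

$$
2\mathcal G\sqrt{1+\sinh^2D/\sin^2\pi\epsilon}.\tag{13}
$$

Let $a$ run over the two values $n+1$ and $n+\ell+\frac32$. Equation (9) gives

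$$
\mathcal G^{-2}\propto\prod_a\Gamma(a+\epsilon)\Gamma(a+1-\epsilon),\qquad
2D=\int_0^\epsilon\Big(\sum_a[\psi(a+v)+\psi(a+1-v)]-2\log x\Big)dv,
$$

where the omitted factor is independent of $\epsilon$. The integrand increases on $[-\frac12,\frac12]$. For $x\le X_0$ it is at least $\psi(\frac12)+\psi(\frac52)+\psi(1)+\psi(3)+2>0$. Hence $|D(\epsilon)|\le2|\epsilon|D(\frac12)$. Because $|\sin\pi\epsilon|\ge2|\epsilon|$ and $\sinh$ is convex on $[0,\infty)$, the square root in Eq. (13) is largest at $\Delta=1$. Convexity of $\psi'$ gives

$$
\mathcal G\le \mathcal G|_{\Delta=1}\exp\Big[-\tfrac12(1-\Delta)^2\sum_a\psi'(a+\tfrac12)\Big].
$$

For $\ell=n=0$ the exponential is at most $e^{-0.789(1-\Delta)^2}\le0.455+0.77\Delta$. The last step uses the value at zero and the maximal slope of the Gaussian.

Let $\mathsf V=\mathsf T_0-\mu_1|e_1\rangle\langle e_1|$, which consists of the terms $j\ge2$. Its trace is $y^2/8+y^3/72+\dots<0.31$. The terms $j\ge4$, which are the pairs $n\ge1$, form a fraction at most $y^2/72<0.03$ of its kernel. So the kernel of $\mathsf M_0$ is bounded in modulus by that of

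$$
\mu_\Delta|e_\Delta\rangle\langle e_\Delta|+\xi\mathsf V,\qquad \xi=\min(1,\ 0.5+0.77\Delta).
$$

This operator has norm below one if $\mu_\Delta\langle e_\Delta,(1-\xi\mathsf V)^{-1}e_\Delta\rangle<1$. At $\Delta=1$ this expression equals one, by Example 1. Thus

$$
\sum_{n\ge1}\langle e_1,\mathsf V^ne_1\rangle=b:=\frac1{2X_0}-1=0.38332\ldots
$$

For $j\ge2$ we have $\langle e_\Delta,p^j\rangle^2\le h(\Delta)\langle e_1,p^j\rangle^2$, where $h=9\Delta/(2+\Delta)^2$. All coefficients of $\mathsf V$ are positive, so it suffices to prove

$$
\mu_\Delta\,(1+\xi\,b\,h)<1.\tag{14}
$$

For $0<\Delta\le\frac12$, concavity of $\psi$ gives $(\log\mu_\Delta)'\le\log X_0-\psi(1)-\psi(\frac32)<-0.476$. Then Eq. (14) follows from

$$
\xi bh\le\frac{\Delta(1.725+2.657\Delta)}{(2+\Delta)^2}<\frac{\Delta(1.904+2.357\Delta)}{(2+\Delta)^2}\le e^{0.476\Delta}-1 .
$$

For $\frac12\le\Delta\le1$, we have $(\log\mu_\Delta)''\ge\psi'(1)-\psi'(\frac32)>0.71$. The bounds $h\ge0.72$, $0<h'\le0.864$ and $h''\ge-1.613$ give $[\log(1+bh)]''>-0.56$. So $\mu_\Delta(1+bh)$ is log-convex. It equals $(j_{0,1}/\pi)(1+0.72b)<0.98$ at $\Delta=\frac12$, and one at $\Delta=1$. This proves Eq. (14) for all $0<\Delta<1$.

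For $\ell\ge1$, the unpaired term has norm $\mu_\Delta X_0^\ell/[(1+\Delta)_\ell(\frac32)_\ell]<\frac14$. The pairs are dominated by $\mathsf V$, so $\|\mathsf M_\ell\|<0.56$. Hence $\Lambda(X_0)<1$.

**Case 2: $0<\nu<1/2$.** The duplication formula gives

$$
S_0^\pm(x)=\sum_{n\ge0}\frac{(4x)^{2n+3/2\pm\nu}}{(2n+1)!\,\Gamma(2n+2\pm2\nu)}.\tag{15}
$$

Use the eigenfunction $\varphi=\varphi_0$ of Example 1 as a trial vector. With $N=2n+2$,

$$
\mathrm{Re}\langle\varphi,\mathsf M_0\varphi\rangle=\sum_nP_n(\nu),\quad P_n=e^{\chi_n(\nu)}+e^{\chi_n(-\nu)},\quad
e^{\chi_n(\nu)}=\frac{y^{N-\frac12+\nu}\,\hat\varphi(N-\frac12+\nu)^2}{(N-1)!\,\Gamma(N+2\nu)} .
$$

At $\nu=\frac12$ the sum is $\|\varphi\|^2$, and $P_n=J_{N-1}^2/(N-1)+J_N^2/N$, with argument $j_{0,1}$.

The function $\hat\varphi(\lambda)$ is a positive combination of the functions $1/(j+\lambda)$, $j\ge1$. Therefore $0\le-(\log\hat\varphi)'\le(1+\lambda)^{-1}$ and $(\log\hat\varphi)''\le(1+\lambda)^{-2}$. For $|\nu|\le\frac12$, the even and odd parts of $\chi_n$ then satisfy

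$$
(\chi_n^{\rm even})''\le-c_n:=N^{-2}+(N+1)^{-2}-4\psi'(N),
$$

$$
-0.03\le-(\chi_n^{\rm odd})'\le d_n:=2\psi(N)+N^{-1}+(N+1)^{-1}-\log y .
$$

Since $P_n=2e^{\chi_n^{\rm even}}\cosh\chi_n^{\rm odd}$, we get $(\log P_n)'\le(d_n^2-c_n)\nu$ for $\nu\geq0$.

For $n=0$, $c_0>2.218$ and $d_0^2<1.718$. For $n\ge1$, $c_n>0$ and $d_n<2\log N$. Integrating from $\nu$ to $\frac12$ yields

$$
\sum_nP_n(\nu)-\|\varphi\|^2\ge\big(\tfrac14-\nu^2\big)\Big[\tfrac14P_0(\tfrac12)-2\sum_{n\ge1}P_n(\tfrac12)\log^2N\Big].
$$

At $j_{0,1}$ the values of $J_1,\dots,J_4$ are $0.5191$, $0.4318$, $0.1990$ and $0.0647$. For higher orders use $J_j^2\le y^j/(j!)^2$. The bracket exceeds $0.090-0.055-0.001>0$, so $\Lambda(X_0)>1$.

**Case 3: $\nu=i\theta$, $\theta>0$.** Use the unit vector $\sqrt3\,p^{3/2}$. By Eq. (15), the expectation value of $\mathsf M_0$ is $2\,\mathrm{Re}\,Z-2i\coth(\pi\theta)\,\mathrm{Im}\,Z$, where

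$$
Z=\sum_{n\ge0}\frac{3\,y^{2n+3/2+i\theta}}{(2n+1)!\,\Gamma(2n+2+2i\theta)\,(2n+3+i\theta)^2}.
$$

We have $|\Gamma(2+2i\theta)|^{-2}=\prod_{j\ge2}(1+4\theta^2/j^2)\ge(1+\theta^2/9)^2$. So the first term has modulus at least $y^{3/2}/3>0.579$. Successive terms shrink by a factor at most $y^2/36<0.059$. Hence $\Lambda(X_0)\ge2|Z|>1.08$. ∎

**Proposition 7 (Light and heavy limits).** As $m/H\to0$, $\beta\to\pi j_{1,1}$. For $\nu=i\theta$ with $\theta\to\infty$,

$$
\beta\sim2\pi(36\pi)^{1/6}\,\theta^{1/2}e^{-\pi\theta/3}.
$$

*Proof.* Fix $X\le1$ and let $\Delta=\Delta_-\to0$. For $\ell\ge1$, the sum of the norms of the terms of $\mathsf M_\ell$ is largest at $\ell=1$. Its limit there is at most $\frac23+\frac8{45}+\frac2{27}+0.02<1$. Only $\ell=0$ can therefore reach the threshold.

By Eqs. (12) and (15),

$$
e^{-i\pi\Delta}\mathsf M_0=\mathsf S+\mathsf E,\qquad \mathsf S=\mathsf T_1-\mu_\Delta|e_\Delta\rangle\langle e_\Delta|,\qquad |\mathsf E(p,q)|\le C\Delta\,pq .
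$$

Since $e_\Delta\to0$ weakly, $\liminf\|\mathsf M_0\|\ge\|\mathsf T_1\|$. This exceeds one for $X>X_1$.

Now let $X<X_1$, so that $\|\mathsf T_1\|<1$. Because $\|\mathsf T_1e_\Delta\|=O(\sqrt\Delta)$, the operator $\mathsf S$ has one negative eigenvalue $-\lambda\to-1$, with eigenvector $e'=e_\Delta+O(\sqrt\Delta)$. The rest of its spectrum lies in $[0,\|\mathsf T_1\|]$. For small $\Delta$, the eigenvalue equation gives

$$
\lambda=\mu_\Delta\big[1-\langle e_\Delta,\mathsf T_1(\lambda+\mathsf T_1)^{-1}e_\Delta\rangle\big]\le\mu_\Delta\big[1-\tfrac12\langle e_\Delta,\mathsf T_1e_\Delta\rangle\big].
$$

Keeping only the first term $\frac83X^2(pq)^2$ of $T_1$, we find

$$
\lambda\le1+\Delta\big[\log X-\tfrac23X^2-\psi(1)-\psi(\tfrac32)\big]+O(\Delta^2).
$$

The bracket is largest at $X^2=\frac34$, where it is below $-0.1$.

Split the space into $\mathbb Ce'$ and its orthogonal complement. Since $\langle e',\mathsf Ee'\rangle=O(\Delta^2)$, the diagonal blocks of $\mathsf S+\mathsf E$ have norms at most $1-0.1\Delta+O(\Delta^2)$ and $\|\mathsf T_1\|+O(\Delta)$. The off-diagonal blocks are $O(\Delta)$. Hence $\|\mathsf M_0\|\le1-0.1\Delta+O(\Delta^2)<1$. This proves $X_*\to X_1$.

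For $\nu=i\theta$, we have $M_\ell=(1+\coth\pi\theta)S_\ell^-+(1-\coth\pi\theta)S_\ell^+$. Raising $n$ or $\ell$ by one multiplies the norm of a term by $O(1/\theta)$. So, uniformly for $X\le X_0$,

$$
\Lambda(X)=\frac{2y^{3/2}}{3|\Gamma(2+2i\theta)|}\,\big(1+o(1)\big).
$$

Setting this equal to one, and using $\beta=2\pi\sqrt y$ and Stirling's formula, gives the claim. ∎

## V. Discussion

For light fields, the conclusion of Ref. [1] survives optimization over modes at long distances, and the effect is exponentially large. With $\mathrm{LN}^{\rm Mink}$ the negativity of the same balls in the massless flat vacuum,

$$
\mathrm{LN}=\big(\mathrm{LN}^{\rm Mink}\big)^{\beta/(\pi j_{0,1})+o(1)} .
$$

The exponent tends to $j_{1,1}/j_{0,1}\approx1.59$ as $m/H\to0$. At large separation, one well-chosen pair of Minkowski modes has more negativity than all the de Sitter modes of the two balls together. This holds for sub-Hubble and super-Hubble balls alike.

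The contrast between correlations and entanglement also acquires a sharp form. Field correlations fall off as $d^{-2\,\mathrm{Re}\,\Delta_-}$, compared with $d^{-2}$ in the flat massless vacuum. By Proposition 6, the negativity decays faster than in that vacuum exactly when the correlations decay more slowly. Both comparisons reverse at $m^2=2H^2$.

Expansion never removes the entanglement completely. Fix $m/H$ and a large enough ratio $d/R$. Proposition 5 then gives $\mathrm{LN}_1\ge e^{-(\beta+1)d/2R}$ for every $RH\ge1$. For comoving balls $d/R$ is constant while $RH$ grows, so their negativity stays bounded away from zero at all later times. The modes that carry it may change with time, which is why a fixed pair can become separable.

The prefactor in Eq. (1), the monotonicity of $\beta$ in $m/H$, and the comparison between whole regions at separations of order $R$ are not settled here.

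## Appendix A: The radial transform and proof of (A)

**Unitarity.** Put $a_\pm=\ell+\Delta_\pm$ and

$$
\hat w(z)=\prod_\pm\frac{\Gamma\big(\frac{a_\pm+z}2\big)}{\Gamma\big(\frac{a_\pm-z}2\big)} .
$$

This function has modulus one on the imaginary axis. So $\widehat{W\alpha}(z)=2^z\hat w(z)\hat\alpha(-z)$ defines a unitary $W$ on $L^2((0,\infty),dp/p)$. Transforms of this type go back to Watson [15].

For $\alpha\in C_c^\infty(0,\infty)$, move the inversion contour to the left. The remainder vanishes because $\hat w(z-2)=\hat w(z)\prod_\pm4/[(a_\pm+z-2)(a_\pm-z)]$. The residues of $\hat w(z)x^{-z}$ sum to the real function $w_\ell(x)$. Thus $W$ has kernel $w_\ell(kp/2)$, and $\mathcal U$ is unitary. The kernel formula extends by continuity to $\alpha\in L^2$ supported in $(0,s)$.

**A decaying kernel.** Let $\mathcal K(x)$ be the sum of the residues of

$$
x^{-z}\prod_\pm\Gamma\Big(\frac{z+a_\pm}2\Big)\Gamma\Big(1+\frac{z-a_\pm}2\Big).
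$$

This is the Meijer function $2G^{4,0}_{0,4}(x^2)$ with parameters $a_\pm/2$ and $1-a_\pm/2$. Its standard asymptotic form [16] is

$$
\mathcal K(x)\sim c\,x^{1/4}e^{-4\sqrt x},\qquad c\ne0,\quad |x|\to\infty,\quad|\arg x|\le2\pi .\tag{A1}
$$

With $L=\ell+\frac32$, the reflection formula for $\Gamma$ gives

$$
4\pi^2w_\ell(x)=2\cos(\pi\nu)\mathcal K(x)-e^{i\pi L}\mathcal K(e^{i\pi}x)-e^{-i\pi L}\mathcal K(e^{-i\pi}x).\tag{A2}
$$

**Properties of $\Lambda$.** The norms of the rank-one terms are summable over $n$ and $\ell$, locally uniformly in $X$. So the maximum over $\ell$ exists, $\Lambda$ is continuous, and $\Lambda(0^+)=0$. Since $M_\ell(x)=ie^{-i\pi L}w_\ell(e^{i\pi}x)$, Eqs. (A1) and (A2) give $M_\ell\sim c'x^{1/4}e^{4\sqrt x}$ with $c'\neq0$. Hence $\Lambda\to\infty$.

The operator $\mathsf M_\ell(X)$ is equivalent to the kernel $M_\ell(pq)$ restricted to $(0,\sqrt X)$. If its norm were the same at $X$ and at $X'>X$, the image of a maximizing vector would vanish on $(\sqrt X,\sqrt{X'})$. That image is analytic and nonzero, so this is impossible. Thus $\Lambda$ increases strictly.

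**Proof of (A).** Each angular component $\phi(k)$ of $k^{3/2}F$ is a sum of $k^{a_\pm}$ times even entire functions. Therefore

$$
e^{i\pi L}\phi(e^{-i\pi}k)+e^{-i\pi L}\phi(e^{i\pi}k)=2\cos(\pi\nu)\phi(k).\tag{A3}
$$

We must show $\int\phi\,W\alpha\,dk/k=0$ for every $\alpha\in C_c^\infty(s,\infty)$. Put $\mathcal K_\alpha(k)=\int\mathcal K(kp/2)\alpha(p)\,dp/p$. Restrict the integral to $\rho<k<r$ and insert Eq. (A2). In the term containing $\mathcal K_\alpha(e^{\pm i\pi}k)$, rotate the contour through the angle $\mp\pi$. The straight parts cancel by Eq. (A3), leaving arcs of radii $r$ and $\rho$.

The recurrence for $\Gamma$ shows that $x^2\mathcal K$ is a polynomial in $x\partial_x$ applied to $\mathcal K$. Integrating by parts in $p$ therefore gains a factor $k^{-2}$. At angle $\vartheta$ along a large arc, Eq. (A1) then bounds the factor $\mathcal K_\alpha$ by $Cr^{-7/4}e^{-\sqrt{8sr}\sin(\vartheta/2)}$. Equation (6) gives $|\phi|\le C(\sin\vartheta)^{-1/2}e^{\sqrt{8sr}\sin(\vartheta/2)}$. So the large arcs vanish as $r\to\infty$.

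Near zero, $\mathcal K$ is a series in the powers $x^{a_\pm+2n}$ and $x^{2-a_\pm+2n}$, possibly with logarithms. In its product with $\phi$, all exponents have positive real part, except $2-2\nu$ when $\nu>1$. That term has no logarithm. The small arcs thus contribute $o(1)$, plus a multiple of $\rho^{2-2\nu}$ when $\nu>1$. The original integral converges because both factors are in $L^2$, so this multiple is zero. ∎

## Appendix B: Proof of (B)

Fix $\ell,m$, a number $s'<s$, and a profile $\alpha_0\in C_c^\infty(0,s')$. Define

$$
B(v)=v^{-2\ell-5/2}\int\alpha_0(p)\,p^{-\ell}e^{2pv}\frac{dp}p,\qquad
\mathsf F(k)=\frac1{2\pi i}\int_{\mathrm{Re}\,v=1}B(v)K_\nu(k/v)\,dv .
$$

The function $B$ decays faster than any power along this line. Put $F=k^\ell Y_{\ell m}\mathsf F$.

**Density.** Expand $K_\nu$ in its power series and use $\frac1{2\pi i}\int v^{-z}e^{2pv}dv=(2p)^{z-1}/\Gamma(z)$. Comparison with Eq. (9) gives $k^{\ell+3/2}\mathsf F=W\alpha$, where

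$$
\hat\alpha(z)=\mathrm{const}\cdot\frac{2^z\,\Gamma\big(\frac{z+a_-}2\big)\Gamma\big(\frac{z+a_+}2\big)}{\Gamma(z+\ell+1)}\,\hat\alpha_0(z).
$$

By Stirling's formula, the multiplier and its inverse are bounded and analytic for $\mathrm{Re}\,z\ge0$. The Mellin image of $L^2((0,s),dp/p)$ is $s^z$ times the Hardy space of that half-plane. So $\alpha_0\mapsto\alpha$ is a bounded isomorphism of $L^2((0,s),dp/p)$. The functions $F$ therefore span a dense subspace of $\mathcal E_s$.

**Approximation.** Put $r=R-R^2$ and $\zeta(v)=r\cot(rv)-it_0$. Take $\chi\in C_c^\infty(|\vec x|<1)$ with integral one, and define

$$
\mathsf F_R(k)=\frac1{2\pi i}\int_{\mathrm{Re}\,v=1}e^{r^2v^2}B(v)K_\nu(k\zeta)\,dv,\qquad F_R=\tilde\chi(R^2\vec k)\,k^\ell Y_{\ell m}\,\mathsf F_R .
$$

For $v=v_1+iv_2$ we have

$$
\cot(rv)=\frac{\sin2rv_1-i\sinh2rv_2}{\cosh2rv_2-\cos2rv_1}.\tag{B1}
$$

On $v_1=1$ this gives $\mathrm{Re}\,\zeta\ge\frac12|v|^{-2}e^{-2r|v_2|}$ for small $r$. The inequality $|K_\nu(z)|\le K_{\mathrm{Re}\,\nu}(\mathrm{Re}\,z)$ gives $\|k^\ell K_\nu(k\zeta)\|\le C(\mathrm{Re}\,\zeta)^{-\ell-3/2}$. The Gaussian absorbs all powers of $e^{r|v_2|}$, and $\zeta\to1/v$ pointwise. Dominated convergence yields $F_R\to F$ in $L^2$.

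**Growth.** For $|\arg k|\le\pi$, move the contour to $rv_1=\frac\pi2-\varepsilon$, with $\varepsilon=1/(2+|k|)$. This is allowed because $\mathrm{Re}\,\zeta>0$ throughout the strip and the Gaussian controls the ends. On the new line, Eq. (B1) gives

$$
|\mathrm{Im}\,\zeta+t_0|\le r,\qquad\tfrac12r\varepsilon\,e^{-2r|v_2|}\le\mathrm{Re}\,\zeta\le2r\varepsilon .
$$

Also $|B(v)|\le C|v|^{-5/2}e^{\pi s'/r}$ there. Equation (5) now yields

$$
|e^{-ikt_0}\mathsf F_R(k)|\le Cr^{-3/2}e^{\pi s'/r}\,(1+|k|^{-1})^{\mathrm{Re}\,\nu}\,e^{r|\mathrm{Im}\,k|}.\tag{B2}
$$

Consequently $\|F_R^\sharp\|\le CR^{-C}e^{\pi s'/r}$. Since $s'<s$ and $r/R\to1$, we get $\tau\|F^\sharp_R\|^2\to0$.

**Locality.** Like $u$, the function $\mathsf F_R$ is a sum of $k^{\pm\nu}$ times even entire functions. The Wronskian of $u_\pm$ is a nonzero constant, so $\mathsf F_R=u\,\mathsf f+(\partial_tu)\,\mathsf g$ with $\mathsf f,\mathsf g$ even and entire.

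For $0\le\arg k\le\pi$, write this identity at $k$ and at $e^{-i\pi}k$, and solve for $\mathsf f$ and $\mathsf g$. The determinant is a nonzero constant, and the factors $e^{\pm ikt_0}$ cancel in Cramer's rule. By Eq. (B2), $\mathsf f$ and $\mathsf g$ are bounded by a polynomial times $e^{r|\mathrm{Im}\,k|}$.

On $\mathbb C^3$ we have $|\mathrm{Im}\sqrt{\vec k\cdot\vec k}|\le|\mathrm{Im}\,\vec k|$. The Paley–Wiener–Schwartz theorem then shows that $k^\ell Y_{\ell m}\mathsf f$ and $k^\ell Y_{\ell m}\mathsf g$ are Fourier transforms of distributions supported in $|\vec x|\le r$. The factor $\tilde\chi(R^2\vec k)$ smooths them and enlarges the radius by less than $R^2$. Hence $F_R\in\mathcal L_R$. ∎

## Appendix C: Proof of (C)

For $\Delta=\Delta_\pm$ define the entire function

$$
\mathcal I(\vec k,\vec p)=2\pi^{3/2}\sum_{n,\ell,m}\frac{(kp/2)^{\ell+2n}\,Y_{\ell m}(\hat k)Y_{\ell m}(\hat p)}{n!\,\Gamma(n+\ell+\frac32)\,(\Delta)_{n+\ell}\,(\Delta-\frac12)_n}.
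$$

For a homogeneous harmonic polynomial $P$ of degree $\ell$, direct differentiation gives

$$
P(\nabla)\nabla^{2n}|\vec x|^{-2\Delta}=(-2)^\ell4^n(\Delta)_{n+\ell}(\Delta-\tfrac12)_n\,P(\vec x)\,|\vec x|^{-2\Delta-2\ell-2n}.\tag{C1}
$$

Comparison with the partial-wave expansion of an exponential shows that

$$
\mathcal I(\nabla,\vec p)\,|\vec x|^{-2\Delta}=|\vec x|^{-2\Delta}e^{-2\vec p\cdot\vec x/x^2}.\tag{C2}
$$

Let $\phi^*(\vec x)=|\vec x|^{-2\Delta}\phi(\vec x/x^2)$, and let $\mathsf P$ be the reflection that reverses $\vec e$. We claim that, order by order in $\vec q$,

$$
[\mathcal I(\nabla,\vec q)\phi^*](\vec e)=e^{-2\vec q\cdot\vec e}\,[\mathcal I(\nabla,\mathsf P\vec q)\phi](\vec e).\tag{C3}
$$

For $\phi=|\vec x-\vec z|^{-2\Delta}$ we have $\phi^*=|\vec z|^{-2\Delta}|\vec x-\vec z/z^2|^{-2\Delta}$. In this case Eq. (C3) follows from Eq. (C2) and the identity

$$
\frac{\vec e-\vec z/z^2}{|\vec e-\vec z/z^2|^2}=\vec e+\frac{\mathsf P(\vec e-\vec z)}{|\vec e-\vec z|^2}.
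$$

At each order in $\vec q$, both sides of Eq. (C3) are finite combinations of derivatives of $\phi$ at $\vec e$. The coefficients in Eq. (C1) never vanish, so no nonzero combination annihilates all these $\phi$. This proves the claim.

Taking $\phi=e^{-2i\vec p\cdot\vec x}$ gives

$$
\mathcal I(i\nabla,\vec p)\,\mathcal I(-i\nabla,\vec q)\,|\vec x|^{-2\Delta}\Big|_{\vec e}=e^{2i(\vec q-\vec p)\cdot\vec e}\,\mathcal I(2\vec p,-\mathsf P\vec q).
$$

The double series converges absolutely and locally uniformly, because the degree-$N$ part of $\mathcal I$ is $O(C^N/N!^2)$ on compact sets.

By Eq. (9), the components of $\mathcal U(\cdot,\vec p)$ in the decomposition (3) are

$$
E_\pm=\mp\frac{2^{-\Delta_\pm}n_\pm}{\sin\pi\nu}\,p^{\pm\nu}\,\mathcal I(\vec k,\vec p),\qquad n_\pm=\frac1{\sqrt\pi\,\Gamma(\Delta_\pm)\Gamma(1\pm\nu)}.
$$

The reflection formula gives $4^{-\Delta_\pm}c_\pm n_\pm=\mp\sin\pi\nu$. Substituting in Eq. (7), we obtain

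$$
\mathcal B\big(\mathcal U(\cdot,\vec p),\mathcal U(\cdot,\vec q)\big)=-i\,e^{2i(\vec q-\vec p)\cdot\vec e}\,(pq)^{-3/2}\sum_{\ell,m}M_\ell(pq)\,Y_{\ell m}(\hat p)\,Y_{\ell m}(-\mathsf P\hat q).
$$

The phases and the rotation $-\mathsf P$ act unitarily on $L^2(|\vec p|<s)$. After removing them and rescaling $p$ and $q$ by $s$, the form is a direct sum of the operators $\mathsf M_\ell(s^2)$. Its norm is $\Lambda(s^2)$. ∎
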